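\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title[Cubic automorphisms via leading forms]{Cubic automorphisms of the affine $3$-space via leading forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short proof of the theorem of Blanc and van Santen which brings every automorphism of $\A^3$ of degree $\le 3$ into one of two explicit forms by affine changes of coordinates. The proof uses no classification of cubic surfaces, treats all characteristics at once, and gives the result over every field. Its main step is to show, by comparing leading forms, that some linear combination of the three components has degree $1$.
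\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The results}
Let $\kk$ be a field. An automorphism of $\A^3$ over $\kk$ is a triple $f=(f_1,f_2,f_3)$ of polynomials that generate the algebra $\kk[x,y,z]$, and its degree is the largest of the degrees of the $f_i$. It is \emph{affine} if it has degree $1$, \emph{triangular} if $f_2\in\kk[y,z]$ and $f_3\in\kk[z]$, and \emph{tame} if it is a composition of affine and triangular automorphisms. The automorphisms $\alpha\circ f\circ\beta$ with $\alpha,\beta$ affine are said to be \emph{equivalent} to $f$.

In dimension $2$ every automorphism is tame \cite{Ju42,vdK53}. In dimension $3$ this fails for Nagata's automorphism, of degree $5$, by work of Shestakov and Umirbaev in characteristic $0$ \cite{SU04} and a recent preprint of Kuroda in characteristic $\ge 7$ \cite{Kuroda26}. In smaller degree, Forn\ae ss and Wu \cite{FW98} classified the quadratic automorphisms of $\mathbb{C}^3$. Cubic maps with constant non-zero Jacobian determinant were studied by Wright \cite{Wr93} and Vistoli \cite{Vi99} in characteristic $0$, and, when the non-linear part is homogeneous, by de Bondt and Sun \cite{dB16,dBS18} in characteristic $\neq 2,3$. Computer experiments over small finite fields are reported in \cite{MW11}.

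The following description is the main theorem of Blanc and van Santen \cite[Theorem~1]{BvS}, who proved it for algebraically closed fields. Our aim is to give a simpler proof.

\begin{theorem}\label{thm:main}
Let $\kk$ be any field and let $f$ be an automorphism of $\A^3$ over $\kk$ with $\deg(f)\le 3$. Then the equivalence class of $f$ contains a triangular automorphism, or it contains
\[
\label{eq:star}\tag{$\ast$}
\bigl(x+yz+za(x,z),\ y+a(x,z)+r(z),\ z\bigr)
\]
for some quadratic form $a\in\kk[x,z]\setminus\kk[z]$ and some $r\in\kk[z]$ with $\deg(r)\le 3$.
\end{theorem}

In particular $f$ is tame over $\kk$ (Corollary~\ref{cor:tame}). Both normal forms have a component of degree $1$. We prove this property first, and then deduce the normal forms from it.

\begin{theorem}\label{thm:linear}
If $(f_1,f_2,f_3)$ is an automorphism of $\A^3$ of degree $\le 3$ over a field $\kk$, then some $\kk$-linear combination of $f_1,f_2,f_3$ has degree $1$.
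\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in \cite[\S\S2--3]{BvS}. It lists the cubic surfaces in $\A^3$ that are isomorphic to $\A^2$, using theorems of Sathaye \cite{Sa76} and Russell \cite{Ru76} (see \cite{Kurz26} for recent work on quartic surfaces). It then studies linear systems of such surfaces through their base loci and their singularities at infinity, with separate arguments in characteristics $2$ and $3$. That route also classifies the morphisms $\A^3\to\A^n$ of degree $\le3$ that pull every affine hyperplane back to an affine plane \cite[Theorem~3]{BvS}. We neither use nor reprove this further classification.

\subsection{Outline of the article}
Section~\ref{sec:variables} contains six short lemmas. In Section~\ref{sec:auto} we look for combinations of the $f_i$ of smaller and smaller degree. The cubic parts of the $f_i$ are linearly dependent, as one sees by raising the weight of one variable (\S\ref{ssec:two}). If this produces a combination $q$ of degree $2$, we view the other two components as an automorphism of the plane over $\kk(q)$, and find a combination of degree $1$ (\S\ref{ssec:one}). Calling it $z$ and working over $\kk(z)$, we obtain the normal forms (\S\ref{ssec:main}).

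Apart from textbook facts, we use only L\"uroth's theorem, in the following form \cite{Ig51}: \emph{a field between $\kk$ and $\kk(x_1,\dots,x_n)$ of transcendence degree $1$ over $\kk$ is generated over $\kk$ by one element.}

The individual tools are not new. Relations between leading forms are a standard way to study automorphisms, see for instance \cite{SU04,BV08}, and the cancellation between a square and a cube that we meet in Lemma~\ref{lem:cusp} is familiar from \cite{SU04}. Other sources are named where they are used.

\subsection{Conventions}
Let $K$ be a field. A \emph{coordinate system} of $K[x_1,\dots,x_n]$ is an $n$-tuple that generates this $K$-algebra, and a \emph{variable} is a member of a coordinate system. If $g$ is a variable, then $g-c$ is irreducible for every $c\in K$.

Suppose that real weights are assigned to $x_1,\dots,x_n$. The \emph{weight} of a non-zero polynomial $g$ is the largest weight of its monomials, and its \emph{leading form} $\bar g$ is the sum of its terms of that weight. Unless other weights are specified, all are equal to $1$.

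\section{Variables and their leading forms}\label{sec:variables}

\subsection{Leading forms}
We first recall two standard facts.

\begin{lemma}\label{lem:lead}
Let $g_1,\dots,g_m\in K[x_1,\dots,x_n]$ be non-constant.
\begin{enumerate}
\item Fix any weights and assume that $\bar g_1,\dots,\bar g_m$ are algebraically independent. Let $0\ne P\in K[T_1,\dots,T_m]$, and give $T_i$ the weight of $g_i$. Then $P(g_1,\dots,g_m)$ has the same weight as $P$, and its leading form is $\bar P(\bar g_1,\dots,\bar g_m)$. In particular, the $g_i$ are algebraically independent.
\item If $g_1,g_2$ are algebraically dependent forms of degrees $d,e$, and $\delta=\gcd(d,e)$, then $g_1^{e/\delta}$ and $g_2^{d/\delta}$ are proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The polynomial $P(g_1,\dots,g_m)$ is the sum of $\bar P(\bar g_1,\dots,\bar g_m)\neq0$ and of terms of smaller weight.

(2): A weighted homogeneous relation between $g_1$ and $g_2$ shows that the rational function $g_1^{e/\delta}/g_2^{d/\delta}$ is algebraic over $K$, hence constant.
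\end{proof}

The next lemma is due to Hadas \cite{Ha91} and to Derksen, Hadas and Makar-Limanov \cite{DHM01}. We include the proof, which is the homogenisation argument of the latter paper.

\begin{lemma}\label{lem:hadas}
Let $n\ge2$ and let $g$ be a variable of $K[x_1,\dots,x_n]$. Whatever the weights, $\bar g$ is not a single term divisible by $x_1\cdots x_n$.
\end{lemma}

\begin{proof}
Take a coordinate system $(g_1,\dots,g_n)$ with $g_1=g$. Let $\Phi$ be the $K$-algebra homomorphism $K[x_1,\dots,x_n]\to K[x_1,\dots,x_n,t]$ that fixes $g_1,\dots,g_{n-1}$ and sends $g_n$ to $g_n+t$. Then
\[
\Phi(x_i)=x_i+\sum_{j\ge1}e_{ij}t^j,
\]
where the $e_{ij}\in K[x_1,\dots,x_n]$ are not all zero. Give $t$ the largest real weight such that no $e_{ij}t^j$ has greater weight than $x_i$. Each $\Phi(x_i)$ then has the weight of $x_i$, and its leading form $X_i$ involves $t$ for at least one $i$. If $\bar g=\lambda\prod x_i^{a_i}$ with all $a_i\geq1$, then the leading form of $\Phi(g)$ is $\lambda\prod X_i^{a_i}$, which involves $t$. But $\Phi(g)=g$.
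\end{proof}

\subsection{Generators of polynomial rings}
The two lemmas below are well known. The second is a special case of \cite[Lemma~2.3.1]{BvS}, and in characteristic $0$ of the Abhyankar--Moh theorem \cite{AM75}.

\begin{lemma}\label{lem:exchange}
Let $(g_1,\dots,g_n)$ and $(u_1,\dots,u_n)$ be coordinate systems of $K[x_1,\dots,x_n]$. If $g_i=u_i$ for all $i<m$ and $g_m\in K[u_1,\dots,u_m]$, then
\[
g_m\in K^*u_m+K[u_1,\dots,u_{m-1}].
\]
\end{lemma}

\begin{proof}
Put $R=K[u_1,\dots,u_{m-1}]$. The rings $R[g_m]\subseteq R[u_m]$ have the same transcendence degree, so $u_m$ is algebraic over $R[g_m]$. As $K[x_1,\dots,x_n]$ is a polynomial ring over $R[g_m]$, we get $u_m\in R[g_m]$. Thus $g_m=P(u_m)$ and $u_m=Q(g_m)$ for some $P,Q\in R[T]$. Since $Q(P(T))=T$, the polynomial $P$ has degree $1$ and its leading coefficient lies in $R^*=K^*$.
\end{proof}

\begin{lemma}\label{lem:23}
If $a,b\in K[t]$ have degrees $2$ and $3$, then $K[a,b]\ne K[t]$.
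\end{lemma}

\begin{proof}
Since $1,t,a,ta$ have degrees $0,1,2,3$, we have $b=\alpha+\beta a+t(\gamma+\delta a)$ with $\alpha,\beta,\gamma\in K$ and $\delta\in K^*$. Both $a$ and $b$ become constant in the two-dimensional algebra $K[t]/(\gamma+\delta a)$.
\end{proof}

\subsection{Variables of degree $2$}
The following normal form also appears in \cite[\S2.3]{BvS}.

\begin{lemma}\label{lem:quadric}
Let $\kk$ be algebraically closed and let $q$ be a variable of $\kk[x,y,z]$ of degree $2$. In suitable affine coordinates, $q=x+y^2$ or $q=x+yz$.
\end{lemma}

\begin{proof}
Suppose that $\bar q$ is irreducible. The closure in $\PP^3$ of the surface $\{q=0\}\simeq\A^2$ meets the plane at infinity in a smooth conic, so it is a smooth quadric $\PP^1\times\PP^1$. Its class group has rank $2$, and cannot become trivial on removing one irreducible curve. This contradiction allows us to assume that $\bar q=y^2$ or $\bar q=yz$.

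If the linear part of $q$ were a linear combination of the linear factors of $\bar q$, then $q-c$ would be reducible for some $c\in\kk$. So we can take $q-\bar q$ as the coordinate $x$.
\end{proof}

\begin{lemma}\label{lem:cusp}
Let $q=x+y^2$ and $g=z+y^3+b(x,y)$, where $\deg(b)\le2$. Every $G\in\kk[q,g]$ of degree $\le3$ lies in $\kk+\kk q+\kk g$.
\end{lemma}

\begin{proof}
Give $x,y,z$ the weights $1,1,3$. The leading forms $y^2$ and $s=z+y^3$ of $q$ and $g$ are algebraically independent, of weights $2$ and $3$. Suppose that $G\notin\kk+\kk q+\kk g$. By Lemma~\ref{lem:lead}(1), $G$ has weight $\ge4$ and $\bar G\in\kk[y^2,s]$. The monomials in $y,z$ of degree $\le3$ and weight $\ge4$ are
\[
yz,\quad y^2z,\quad z^2,\quad yz^2,\quad z^3,
\]
and their weights are distinct. So $\bar G$ is a scalar multiple of one of them, say of $y^iz^j=y^i(s-y^3)^j$. As this lies in $\kk[y^2,s]$, both $i$ and $i+3j$ are even, which leaves only $z^2$. Hence $G$ has weight $6$, and Lemma~\ref{lem:lead}(1) gives
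\[
G\in\alpha g^2+\beta q^3+\kk qg+\kk q^2+\kk g+\kk q+\kk,\qquad(\alpha,\beta)\in\kk^2\setminus\{0\}.
\]
Let $\eta$ be the coefficient of $xy$ in $b$. The coefficients of $y^6$, $y^3z$ and $xy^4$ in $G$ are
\[
\alpha+\beta,\qquad 2\alpha,\qquad 2\alpha\eta+3\beta .
\]
They vanish because $\deg(G)\le3$. Thus $2\beta=3\beta=0$, so $\alpha=\beta=0$, a contradiction.
\end{proof}

\section{Automorphisms of $\A^3$ of degree at most $3$}\label{sec:auto}

Throughout this section $f=(f_1,f_2,f_3)$ is an automorphism of degree $\le3$, and
\[
V=\kk+\kk f_1+\kk f_2+\kk f_3 .
\]
If $1,g_1,g_2,g_3$ is a basis of $V$, then $(g_1,g_2,g_3)$ is an automorphism equivalent to $f$. In particular, every non-constant element of $V$ is a variable.

\subsection{Existence of a component of degree at most $2$}\label{ssec:two}
The way L\"uroth's theorem enters the next proof is the same as in \cite[Lemma~2.3]{dB16}.

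\begin{proposition}\label{prop:two}
If $\kk$ is algebraically closed, then $V$ contains an element of degree $1$ or $2$.
\end{proposition}

\begin{proof}
Suppose not. Then the cubic parts $F_1,F_2,F_3$ of $f_1,f_2,f_3$ are linearly independent. Since $y\in\kk[f_1,f_2,f_3]$, Lemma~\ref{lem:lead}(1) shows:
\[
\label{eq:dagger}\tag{$\dagger$}
\begin{array}{l}
\text{if $y$ has weight $1$ and each $f_i$ has weight $3$,}\\
\text{then $\bar f_1,\bar f_2,\bar f_3$ are algebraically dependent.}
\end{array}
\]

In particular, the $F_i$ satisfy a homogeneous relation. By L\"uroth's theorem, $\kk(F_1/F_3,F_2/F_3)=\kk(u/v)$ for two coprime forms $u,v$ of the same positive degree. Hence
\[
F_i=H\cdot P_i(u,v)\qquad(i=1,2,3),
\]
where the $P_i$ are binary forms of the same degree $e$ without common factor. Here $H$ is a polynomial, since a common prime factor of the $P_i(u,v)$ would divide $u$ and $v$. The $P_i$ are linearly independent, so $e\ge2$. From $\deg(H)+e\deg(u)=3$ we see that $u,v$ are linear, and we may assume that $(u,v)=(y,z)$. If $H\notin\kk[y,z]$, then $e=2$ and we may assume that $H=x$. The $P_i$ then span all binary quadratic forms, so $xyz$ is the leading form of an element of $V$, contrary to Lemma~\ref{lem:hadas}. Therefore $F_1,F_2,F_3\in\kk[y,z]$.

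The monomials of the $f_i$ that involve $x$ are now among $x^2,xy,xz,x$, and at least one of these occurs. Give $y$ and $z$ weight $1$, and give $x$ the largest weight for which all $f_i$ still have weight $3$. This weight is $3/2$, $2$ or $3$. Accordingly $\bar f_i=F_i+X_i$, where the $X_i$ lie in $\kk x^2$, in $\kk xy+\kk xz$ or in $\kk x$, and are not all zero. After a linear change at the target, $(\bar f_1,\bar f_2,\bar f_3)$ is
\[
(F_1,\ F_2,\ F_3+X_3)\ \text{ with }X_3\ne0,\qquad\text{or}\qquad(F_1,\ F_2+xy,\ F_3+xz).
\]
The first triple is algebraically independent, because $F_1,F_2\in\kk[y,z]$ are so by Lemma~\ref{lem:lead}(2) and $X_3$ involves $x$. The second is algebraically independent by Lemma~\ref{lem:lead}(1), because its leading forms $F_1,xy,xz$ for the weights $(1,0,0)$ are so: the field they generate contains $y/z$, $z^3$ and $xz$. This contradicts~\eqref{eq:dagger}.
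\end{proof}

\subsection{Existence of a component of degree $1$}\label{ssec:one}

\begin{proof}[Proof of Theorem~$\ref{thm:linear}$]
The theorem says that the $f_i$ become linearly dependent once their terms of degree $\le1$ are removed. This can be checked after a field extension, so we may assume that $\kk$ is algebraically closed.

Suppose that $V$ has no element of degree $1$. By Proposition~\ref{prop:two} and Lemma~\ref{lem:quadric}, we may assume that $V$ contains
\[
q=x+\varphi,\qquad\text{where }\varphi=y^2\text{ or }\varphi=yz.
\]
Put $R=\kk[q,y]$, so that $\kk[x,y,z]=R[z]$, and let $\nu$ denote the degree in $z$ over $R$. As $\nu(x),\nu(y),\nu(z)\le1$, we have $\nu\le3$ on $V$.

\smallskip
\emph{Step $1$. There is a basis $1,q,g,h$ of $V$ such that $g=c(q)z+a(q,y)$, where $c\in\kk[T]$ has degree $0$ or $1$.}

Let $g\in V\setminus(\kk+\kk q)$ and $n=\nu(g)$. If $n=0$, then Lemma~\ref{lem:exchange} gives $g=\lambda y+P(q)$ with $\lambda\in\kk^*$. Here $\deg(P)\le1$ since $\deg(g)\le 3$, so $y\in V$, which is excluded. Thus $n\ge1$.

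Now $g$ is a variable of $\kk(q)[y,z]$. Apply Lemma~\ref{lem:hadas} in this ring, with weight $1$ for $y$ and a large weight for $z$. It shows that the coefficient of $z^n$ in $g\in R[z]$ does not involve $y$, so it is a polynomial $c(q)$. Next give $x,y,z$ the weights $0,0,1$ if $\varphi=y^2$, and $0,-1,1$ if $\varphi=yz$. Then $q$ is homogeneous of weight $0$ and all elements of $R$ have weight $\le0$, so $c(q)z^n$ is the leading form of $g\in\kk[x,y,z]$. Being a sum of terms of $g$, it has degree $\le3$, that is,
\[
2\deg(c)+n\le3 .
\]

Choose $g$ with $\nu(g)$ minimal, and complete $1,q,g$ to a basis $1,q,g,h$ of $V$. Suppose that $\nu(g)\ge2$. By the inequality above, $g,h\in R[z]$ both have their leading coefficient in $\kk^*$, so minimality excludes $\nu(g)=\nu(h)$. Hence $\nu(g)=2$ and $\nu(h)=3$. This contradicts Lemma~\ref{lem:23}, since $g,h$ generate $\kk(q,y)[z]$ over $\kk(q,y)$. So $\nu(g)=1$ and $\deg(c)\le1$.

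\smallskip
\emph{Step $2$. There is a polynomial $u$ of degree $1$ such that $(q,g,u)$ is a coordinate system.}

If $c$ is constant, take $u=y$. Otherwise, after rescaling $g$ and adding the same constant to $x$ and $q$, we have $c(q)=q$, and thus
\[
g=qu+a(0,y)\qquad\text{for some }u\in z+R.
\]
Reducing the coordinate system $(q,g,h)$ modulo $q$, we see that $a(0,y)$ is a variable of $\kk[y,z]$. It is therefore irreducible, hence of degree $1$. It follows that $\deg(u)=1$, and that $\kk[q,g,u]$ contains $y$, hence $R$, hence $z$.

\smallskip
\emph{Step $3$. The contradiction.}

By Lemma~\ref{lem:exchange}, $h=\lambda u+G$ with $\lambda\in\kk^*$ and $G\in\kk[q,g]$. We have $\deg(G)\le3$, and $G\notin\kk+\kk q+\kk g$ because $u\notin V$. Since $q$ and $g$ have degree $\ge2$, Lemma~\ref{lem:lead}(1) shows that their ordinary leading forms $\varphi$ and $\bar g$ are algebraically dependent. We apply Lemma~\ref{lem:lead}(2). If $\deg(g)=2$, then $g-\mu q\in V$ has degree $1$ for some $\mu\in\kk$, which is excluded. So $\deg(g)=3$ and $\bar g^2$ is proportional to $\varphi^3$. This forces $\varphi=y^2$ and $\bar g\in\kk^*y^3$.

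Now $R=\kk[x,y]$, and $c$ is constant because $y^2z$ does not occur in $g$. After rescaling $g$ and $z$ we get $g=z+y^3+b(x,y)$ with $\deg(b)\le2$. The existence of $G$ then contradicts Lemma~\ref{lem:cusp}.
\end{proof}

\subsection{The proof of Theorem~$\ref{thm:main}$}\label{ssec:main}
In this subsection $\kk$ is any field.

\begin{lemma}\label{lem:column}
Assume that $f=(g,h,z)$. After a $\kk$-linear change of $x,y$, there are $b_1,b_2\in\kk[z]$ of degree $\le1$ such that
\[
g\in b_1y+\kk[x,z]\qquad\text{and}\qquad h\in b_2y+\kk[x,z].
\]
Moreover, $b_1$ and $b_2$ are coprime.
\end{lemma}

\begin{proof}
Whenever $g,h$ have this shape, with $b_1,b_2\in\kk[z]$ of any degree, $(b_1,b_2,0)$ is a column of the invertible Jacobian matrix of $f$, so $b_1,b_2$ are coprime.

Put $K=\kk(z)$ and view $(g,h)$ as a coordinate system of $K[x,y]$. In this proof, degrees and leading forms of elements of $K[x,y]$ refer to $x,y$ only, and \emph{total degree} refers to $x,y,z$. We may assume that $d=\deg(g)\ge\deg(h)$.

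If $d=1$, the Jacobian matrix of $(g,h)$ with respect to $x,y$ is $M_0+zM_1+z^2M_2$, where the $M_i$ have entries in $\kk$. Its determinant is constant, so $\det(M_2)=0$. A linear change of $x,y$ makes the second column of $M_2$ zero, as required.

Let $d\ge2$. There is $\rho\in K$ such that $u=h-\rho g$ has degree $<d$. Indeed, if $\deg(h)=d$, then $\bar g,\bar h$ are algebraically dependent by Lemma~\ref{lem:lead}(1), as $x\in K[g,h]$, and so they are proportional. If $\deg(u)=2$, then $d=3$. As $K$ is infinite, we can then restrict $u,g$ to a line through the origin on which $\bar u\bar g$ is not identically zero, and we contradict Lemma~\ref{lem:23}. Hence $\deg(u)=1$.

Let $\ell$ be a $K$-multiple of $\bar u$ whose two coefficients are coprime elements of $\kk[z]$, and let $\ell'$ be a linear form independent of $\ell$. By Lemma~\ref{lem:exchange},
\[
g\in K^*\ell'+K[u]=K^*\ell'+K[\ell].
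\]
Thus $\bar g=c\,\ell^d$, with $c\in\kk[z]$ by Gauss's lemma. Since $\bar g$ has total degree $\le3$ and $d\geq 2$, the coefficients of $\ell$ lie in $\kk$. We may therefore assume that $(\ell,\ell')=(x,y)$. Then $g$ and $h=u+\rho g$ have the stated shape, and it remains to bound the degrees of $b_1,b_2$.

Let $e_1,e_2\in\kk[z]$ be the coefficients of $x^d$ in $g,h$. They have degree $\le3-d\le1$ in $z$, and $e_1\ne0$. As $h-\rho g\in Kx+K$, both $(e_1,e_2)$ and $(b_1,b_2)$ are $K$-multiples of $(1,\rho)$. Since $b_1,b_2$ are coprime, $(e_1,e_2)$ is a non-zero $\kk[z]$-multiple of $(b_1,b_2)$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
By Theorem~\ref{thm:linear} we may assume that $f=(g,h,z)$, with $g,h$ as in Lemma~\ref{lem:column}. Being coprime, $b_1$ and $b_2$ span either $\kk$ or $\kk+\kk z$. After a linear change of $g,h$ we thus have $(b_1,b_2)=(\varepsilon z,1)$ with $\varepsilon\in\{0,1\}$. Then $g-\varepsilon zh\in\kk[x,z]$. Lemma~\ref{lem:exchange}, applied to $(z,g-\varepsilon zh,h)$ and $(z,x,y)$, gives after rescaling $x$
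\[
g\in x+\varepsilon zh+\kk[z],\qquad h\in y+\kk[x,z].
\]

If $\varepsilon=0$, exchanging the first two coordinates at the source and at the target makes $f$ triangular.

If $\varepsilon=1$, we add a constant to $g$ and obtain $g=x+z(h-r)$ with $r\in\kk[z]$. From $\deg(g)\le3$ we get $\deg(h-r)\le2$, and hence $\deg(r)\le3$. Write $h-r=y+a(x,z)$. Absorbing the terms of $a$ of degree $\le1$ into the coordinate $y$, we may assume that $a$ is a quadratic form, possibly zero. Now
\[
f=\bigl(x+z(y+a),\ y+a+r,\ z\bigr),
\]
which is triangular if $a\in\kk[z]$, and is as in~\eqref{eq:star} otherwise.
\end{proof}

As in \cite{BvS}, tameness follows at once.

\begin{corollary}\label{cor:tame}
Over any field, the automorphisms of $\A^3$ of degree at most $3$ are tame.
\end{corollary}

\begin{proof}
The map~\eqref{eq:star} equals $(x+yz,\,y+r(z),\,z)\circ(x,\,y+a(x,z),\,z)$. The first factor is triangular, and the second becomes so after conjugation by $(y,x,z)$.
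\end{proof}

\end{document}
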